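\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pbr}{\mathbf{P}}
\newcommand{\Ebr}{\mathbf{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\Ha}{\mathbb{H}_\alpha}
\newcommand{\Fill}{\mathrm{Fill}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\hh}{\mathsf{h}}

\begin{document}

\title{Quenched scaling limit of critical percolation clusters\\ on hyperbolic random triangulations of the plane and half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On almost every realisation of a hyperbolic Markovian triangulation of the plane or half-plane, the critical site percolation cluster of a vertex has exactly $n$ vertices with probability asymptotic to a multiple of $n^{-3/2}$. Conditioned on this event, the cluster rescales to the Brownian continuum random tree, and its simple random walk rescales to Brownian motion on that tree. We prove this simultaneously for all vertices, apart from those whose cluster is confined to a finite set by the boundary condition.\\
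\textbf{AMS 2020 MSC:} 60K35 (primary), 05C80, 60F17, 60K37, 82B43.\\
\textbf{Keywords and phrases:} hyperbolic triangulation, critical percolation, quenched limit theorem, continuum random tree, random walk.
\end{abstract}

\section{Introduction}

This article concerns large critical percolation clusters on a \emph{fixed} realisation of a hyperbolic random triangulation. For $\alpha\in(\frac23,1)$, let $M$ be one of the following two loopless maps, with root vertex $\rho$:
\begin{itemize}
\item the half-planar triangulation with law $\Ha$ of Angel and Ray \cite{AR};
\item Curien's planar stochastic hyperbolic triangulation \cite{Cur16}, with parameter $q=\frac12\alpha^2(1-\alpha)$.
\end{itemize}
We write $\partial M$ for the boundary, which is empty in the second case, and call the remaining vertices \emph{inner}. The site percolation threshold is
\[p_c=\tfrac12\big(1-\sqrt{3-2/\alpha}\big);\]
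see \cite{Ray} for the half-plane and Remark \ref{rmk:pc} for the plane.

Fix also $p_\partial\in[0,1)$. Given $M$ and a vertex $x$, let $P^x_M$ be the law of the colouring in which $x$ is black and every other vertex is independently black or white, being black with probability $p_c$ if it is inner and $p_\partial$ otherwise. The choice $p_\partial=p_c$ is the free boundary condition, while $p_\partial=0$, $x=\rho$ is the white--black--white one. Let $C_x$ be the black cluster of $x$, with graph distance $d$, counting measure $\nu$ and number of vertices $|C_x|$.

Archer and Croydon \cite{AC} showed that, in the half-plane with white--black--white boundary, $C_\rho$ conditioned on $|C_\rho|\ge n$ rescales to the continuum random tree (CRT). Their theorem is annealed, so the conditioning also biases the map. They note that their method does not give a quenched statement, and they predict that the conclusion persists for other boundary conditions and in the plane. Our first theorem settles these three points, and allows conditioning on the exact size.

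One obstruction has to be excluded. Call $x$ \emph{trapped} if $p_\partial=0$ and every infinite simple path from $x$ meets $\partial M\setminus\{x\}$. In that case $|C_x|$ is bounded by a constant depending on $M$. For example, when $p_\partial=0$ the root is trapped if an edge joins its two boundary neighbours. No vertex is trapped in the plane, or when $p_\partial>0$.

\begin{theorem}\label{thm:main}
There is $\gamma\in(0,\infty)$, depending only on $\alpha$, such that for almost every $M$ the following hold for every vertex $x$ that is not trapped.
\begin{enumerate}[(i)]
\item There is $W(x)\in(0,\infty)$, depending on $M$, such that
\[P^x_M(|C_x|=n)\sim W(x)\,n^{-3/2}\qquad\text{as }n\to\infty.\]
\item Under $P^x_M(\,\cdot\mid |C_x|=n)$,
\[\Big(C_x,\frac{1}{\gamma\sqrt n}d,\frac1n\nu,x\Big)\xrightarrow{(d)}(\T,d_\T,\nu_\T,\rho_\T)\]
for the pointed Gromov--Hausdorff--Prohorov topology, where the limit is the Brownian CRT of mass $1$. Under $P^x_M(\,\cdot\mid |C_x|\ge n)$, the same holds with the CRT conditioned to have mass at least $1$.
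\end{enumerate}
\end{theorem}

The proof also gives the annealed versions of (i) and (ii) for $x=\rho$, and shows that $\gamma$ is the constant of \cite{AC}; see Remark \ref{rmk:annealed}. Our second theorem is the corresponding strengthening of the random walk result of \cite{AC}.

\begin{theorem}\label{thm:RW}
Let $(X_m)_{m\ge0}$ be simple random walk on $C_x$ started from $x$. There is $\theta\in(0,\infty)$, depending only on $\alpha$, such that for almost every $M$ and every $x$ that is not trapped, each convergence in Theorem \ref{thm:main}(ii) holds jointly with that of $(X_{\lfloor\theta n^{3/2}t\rfloor})_{t\ge0}$ to Brownian motion on the limiting tree, started from its root.
\end{theorem}

The closest quenched results concern percolation on supercritical Galton--Watson trees. Following Michelen \cite{Mic} and Archer and Vogel \cite{AV}, Archer and Lions \cite{AL} proved the analogues of Theorems \ref{thm:main}(ii) and \ref{thm:RW} in that setting, using two independent percolations on the same tree. They expect the same for hyperbolic maps, and they identify the difficulty: on a map, two clusters can separate and later meet again. For the CRT limit on high-dimensional lattices, where the underlying graph is not random, see Blanc-Renaudie and Hutchcroft \cite{BH}.

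Our approach is to cut the hull of the cluster along white--black--white paths of length two. This produces a critical Galton--Watson tree of blocks, whose sizes have stretched exponential tails. Because the blocks record the map around the cluster, they can be resampled even in the presence of a second percolation, provided that the second cluster stays away from them. It is kept away by a doubly infinite path that is white in the second colouring, and such paths are plentiful because $p_c<\frac12$. We obtain a comparison that is valid for \emph{any} bounded function of the hull (Proposition \ref{prop:transfer}). If everything beyond generation $k$ of the tree is replaced by independent annealed copies, then the quenched expectation changes by $O(e^{-c\sqrt k})$ in $L^2$. With $k=\lceil(\log n)^3\rceil$, this error is far smaller than the probability of having exactly $n$ vertices.

Several ingredients are borrowed. The exploration of interfaces is due to Angel \cite{Ang}, and was applied to $\Ha$ in \cite{Ray,AC}. Passing from annealed to quenched limits through two copies in one environment is a method familiar from Bolthausen and Sznitman \cite{BS}, as well as from \cite{AL}. Cutting clusters into irreducible pieces is in the spirit of Ornstein--Zernike theory \cite{CI}. The comparison of cluster and tree distances in Section \ref{sec:branch} follows \cite{CHK,Stu,AC}, and Theorem \ref{thm:RW} is deduced from \cite{Cro} by the route taken in \cite{AC}. We treat only site percolation on triangulations, so the question about more general hyperbolic maps in \cite[Open Question 12.12]{Cur23} is not answered here.

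Section \ref{sec:background} collects the results that we quote. The tree of blocks is constructed in Section \ref{sec:decomp}, and its scaling limit is found in Section \ref{sec:branch}. Section \ref{sec:two} contains the comparison of quenched and annealed expectations. The two theorems are proved in Sections \ref{sec:proof} and \ref{sec:RW}.

\section{Background}\label{sec:background}

Constants $c,C\in(0,\infty)$ may change from line to line. They may depend on $\alpha$, $p_\partial$ and the seed fixed in Section \ref{sec:hulls}. A sequence is \emph{negligible} if it is $O(n^{-r})$ for every $r$.

\subsection{Triangulations and patches}

The map $M$ is locally finite and one-ended, and may have multiple edges. We draw it properly in the plane or half-plane. Two faces are \emph{adjacent} if they share an edge, and the \emph{root face} is the triangle to the left of the root edge.

In the plane, a \emph{patch} is a finite set of faces that contains the root face and forms a closed disc. In the half-plane, it is a finite set of faces whose removal leaves a triangulation of the half-plane with simple boundary. The \emph{frontier} of a patch $P$ is the boundary of $M\setminus P$. Edges and vertices of $P$ on the frontier are \emph{exposed}. Let $F(P)$ be the number of faces of $P$, let $V(P)$ be the number of its vertices not on $\partial M$, and put $\beta=\frac12\alpha(1-\alpha)$. Regarding $P$ as an abstract rooted map, we have
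\begin{equation}\label{eq:patch}
\Pb(P\subset M)=c_0\,\alpha^{V(P)}\beta^{F(P)-V(P)}h(P).
\end{equation}
In the half-plane $c_0=1$ and $h\equiv1$ \cite[Section 3]{AR}. In the plane, $c_0$ is a constant and $h(P)=h(\ell)$ depends only on the number $\ell\ge2$ of exposed edges. Indeed, \eqref{eq:patch} is then the defining property of \cite{Cur16}, rewritten using Euler's formula. By \cite[Section 1.2]{Cur16}, $h(\ell)$ is the probability that the walk $\ell+S^-+S^+$, defined below, never falls under $2$. That walk has positive drift and exponential tails, so $h$ is increasing and
\begin{equation}\label{eq:h}
0<h(2)\le h(\ell)\le1,\qquad 1-h(\ell)\le Ce^{-c\ell}.
\end{equation}

Let $S$ be a finite set of faces that is connected for adjacency and contains the root face. The other faces have a unique infinite component, and its complement $\Fill(S)$ is a patch that forms a disc. A patch $P\supset S$ equals $\Fill(S)$ if and only if every exposed edge of $P$ lies on a face of $S$.

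We will also use that $\Ha$ is ergodic under translation of the root \cite{AR}, and that the planar map is stationary and ergodic under re-rooting along simple random walk \cite[Section 3]{Cur16}.

\subsection{Peeling}\label{sec:peeling}

To \emph{peel} a frontier edge is to reveal the triangle beyond it, any finite region cut off by this triangle, and the colours of the vertices found. Suppose that inner vertices are black with probability $p$. We record the steps by two walks $S^-$ and $S^+$, both started from $0$.
\begin{itemize}
\item If the third vertex of the triangle is new and black, $S^-$ increases by $1$. In the half-plane this has probability $\alpha p$.
\item If it is new and white, $S^+$ increases by $1$. This has probability $\alpha(1-p)$.
\item Otherwise the step is a \emph{left jump} or a \emph{right jump} of some size $m\ge1$. It removes from the frontier the $m$ nearest vertices on that side of the edge, and it decreases $S^-$ or $S^+$, respectively, by $m$. Each has probability $\frac12p_m=\beta^m\mathcal Z_{m+1}(q)$.
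\end{itemize}
Here $\mathcal Z_{m+1}$ is the generating function of triangulations of the $(m+1)$-gon by inner vertices. In the half-plane the steps are i.i.d.\ for any rule that selects the next edge from what has been revealed \cite{AR}. In the plane, starting from the root face, they have the law of the same i.i.d.\ sequence conditioned on $3+S^-+S^+$ staying at least $2$, an event of probability $h(3)$ \cite[Section 1.3]{Cur16}.

By \cite[Lemma 4.2]{Ray}, $\sum_m mp_m=2\alpha p_c$. The i.i.d.\ increments of $S^-$ and $S^+$ therefore have respective means
\begin{equation}\label{eq:drift}
\alpha(p-p_c)\qquad\text{and}\qquad\alpha(1-p-p_c).
\end{equation}

The number of faces revealed in one step has an exponential tail. To see this, note that a given jump of size $m$ that encloses $j$ inner vertices reveals $m+2j$ faces and has probability $\beta^mq^j$. For $t\in(0,\frac16)$, the quantity $\mathcal Z_{m+1}(t(1-2t)^2)$ is finite and equals $4^m(1-2t)^{-2m}$ up to polynomial factors \cite[Proposition 2.4]{AS}. The value $q$ corresponds to $t=\frac12(1-\alpha)<\frac16$, and $4\beta/\alpha^2<1$. Hence $\sum_m(\lambda\beta)^m\mathcal Z_{m+1}(q')<\infty$ for some $\lambda>1$ and $q'>q$.

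To \emph{follow the interface} is to peel an edge whose left endpoint is black and whose right endpoint is white, then the newly created frontier edge with the same property, and so on.

\subsection{The continuum random tree}

Let $\mathbf e$ be the Brownian excursion of duration $1$. The CRT $(\T,d_\T,\nu_\T,\rho_\T)$ is the quotient of $[0,1]$ by the pseudo-metric $\mathbf e_s+\mathbf e_t-2\min_{[s\wedge t,s\vee t]}\mathbf e$, equipped with the image of Lebesgue measure and rooted at $0$. To condition it to have mass at least $1$ is to multiply distances by $\sqrt\zeta$ and the measure by $\zeta$, where $\zeta$ is independent and $\Pb(\zeta>s)=s^{-1/2}$ for $s\ge1$. We write $\mathbb K_c$ for the Polish space of pointed compact measured metric spaces with the Gromov--Hausdorff--Prohorov (GHP) metric. Theorem \ref{thm:RW} refers to its extension to spaces carrying a c\`adl\`ag path. Both are described in \cite[Section 2]{AC}.

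We use the following theorem of Broutin and Marckert \cite[Theorem 3]{BM}. Consider degree sequences of plane trees with $N\to\infty$ vertices and maximal outdegree $o(\sqrt N)$. Suppose that the empirical outdegree distributions converge, together with their second moments, to a law with mean $1$ and variance $\sigma^2\in(0,\infty)$. Then the height process of a uniform plane tree with the given degree sequence, with time divided by $N$ and space by $\sqrt N$, converges in distribution to $2\mathbf e/\sigma$ for the uniform norm.

\subsection{Sums of independent variables}

If $U_1,U_2,\dots$ are i.i.d.\ with all moments finite and $\varepsilon>0$, then the inequalities of Doob and Marcinkiewicz--Zygmund show that
\begin{equation}\label{eq:conc}
\Pb\Big(\max_{j\le n}\Big|\sum_{i\le j}(U_i-\Eb U_1)\Big|>n^{1/2+\varepsilon}\Big)\text{ is negligible.}
\end{equation}
Suppose instead that the $U_i$ take values in $\mathbb Z^2$, have finite third moments, and that the differences of points in their support generate $\mathbb Z^2$. Let $\varphi$ be the centred Gaussian density with the same covariance. Then \cite[Theorem 22.1]{BR}, uniformly in $z\in\mathbb Z^2$,
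\begin{equation}\label{eq:llt}
\Pb(U_1+\dots+U_m=z)=m^{-1}\varphi\big((z-m\Eb U_1)/\sqrt m\big)+O(m^{-3/2}).
\end{equation}

\section{Decomposition of the cluster}\label{sec:decomp}

\subsection{White rays}

Given a patch $P$ and a frontier vertex $y$, a \emph{white ray} from $y$ is an infinite simple path starting at $y$ whose other vertices are white and lie outside $P\cup\partial M$.

\begin{lem}\label{lem:rays}
Let $P$ be a patch, let $L\ge3$, and let $I$ be a set of at most $L$ indices. Let $(y_i,y_i')_{i\in I}$ be frontier vertices whose mutual distances along the frontier are at least $3L$. Condition on $P\subset M$, and colour the vertices outside $P\cup\partial M$ independently with parameter $p_c$. With probability at least $1-e^{-c|I|}-Ce^{-cL}$, there is $i\in I$ for which $y_i$ and $y_i'$ have disjoint white rays. The constants depend only on $\alpha$.
\end{lem}

\begin{proof}
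By monotonicity we may colour with parameter $\frac12>p_c$. Both means in \eqref{eq:drift} are then positive. Fix $\lambda\ge1$. To \emph{probe} a frontier vertex $y$, pretend that the frontier is black to the left of $y$ and white from $y$ onwards, and follow the interface for $N$ steps. Call the outcome \emph{local} if $S^\pm\ge-L$ throughout. Call it \emph{successful} if $S^\pm\ge0$ throughout and $S^+_N\ge\lambda$.

For i.i.d.\ steps, the outcome is local with probability at least $1-Ce^{-cL}$, uniformly in $N$. For $N$ large it is successful with probability at least some $\delta>0$ that does not depend on $\lambda$. A successful outcome contains a simple path from $y$ through $\lambda$ new white vertices, namely the part of the new frontier between $y$ and the current edge.

A local outcome is a coloured disc attached to the frontier between $L+1$ steps to the left of $y$ and $L$ steps to its right. Prescribe a local outcome at each of the $2|I|$ vertices. Attaching all these discs to $P$, disjointly, gives a patch $P'$ whose frontier has at least $L-1$ edges. By \eqref{eq:patch}, the conditional probability that $P'\subset M$ with the prescribed colours is $h(P')/h(P)$ times the product of the i.i.d.\ probabilities of the outcomes. By \eqref{eq:h}, $h(P')/h(P)\ge1-Ce^{-cL}$.

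Different prescriptions give disjoint events. Summing over them, we find that with probability at least
\[(1-Ce^{-cL})\big(1-(1-\delta^2)^{|I|}-2LCe^{-cL}\big)\]
some pair $y_i,y_i'$ has disjoint paths of the required kind with length $\lambda$. Let $\lambda\to\infty$ and use local finiteness.
\end{proof}

\subsection{Hulls, necks and branches}\label{sec:hulls}

A \emph{seed} is a deterministic pair $(A,x)$ of one of the following kinds.
\begin{itemize}
\item In the plane, $A$ is the root face and $x=\rho$.
\item In the half-plane, $A$ is a patch that forms a disc and contains the root face, and $x$ is a vertex of $A$.
\item In the half-plane, $A=\{\rho\}$ and $x=\rho$. We call this seed \emph{degenerate}.
\end{itemize}
We fix a seed. From now on $\Pb$ is the joint law of $M$, conditioned on $A\subset M$, and of a colouring with law $P^x_M$. We write $E_M$ for expectation under $P^x_M$.

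Let $\CC\supset C_x$ be the union of the black clusters that meet $A$. We shall see in Proposition \ref{prop:small} that it is finite. The \emph{hull} is the coloured patch
\[H=\Fill\big(\{\text{faces of }A\}\cup\{\text{faces incident to }\CC\}\big).\]
It determines $C_x$. Its exposed vertices are white: a black one would belong to $\CC$, and all the faces around it would then be in $H$.

Conversely, let $\hh\supset A$ be a coloured disc patch in which $x$ is black. Suppose that its exposed vertices are white, and that each exposed edge lies on a face that is in $A$ or is incident to $\CC$, where $\CC$ is computed within $\hh$. We call such an $\hh$ \emph{admissible}. By the characterisation of $\Fill$,
\begin{equation}\label{eq:admissible}
\{H=\hh\}=\{\hh\subset M,\text{ and the colouring agrees with that of }\hh\}.
\end{equation}

Let $v\in\CC$ be a vertex outside $A\cup\partial M$. A \emph{spoke} of $v$ is an edge from $v$ to an exposed vertex of $H$. If $v$ has at least two spokes, they divide $H$ into sectors. The sector containing the root face is the \emph{root sector}. It contains $A$ and $H\cap\partial M$.

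\begin{defn}
The vertex $v$ is a \emph{neck} if it has at least two spokes and the two spokes $vw$, $vw'$ that bound its root sector satisfy $w\ne w'$. The path $wvw'$ then cuts $H$ into two discs. The one that is not the root sector is the \emph{branch at $v$}.
\end{defn}

Abstractly, a \emph{branch} is a coloured triangulation $b$ of a polygon with a distinguished black boundary vertex $v$, its \emph{base}, satisfying the following condition. Call the two boundary edges at $v$ the \emph{entrance}, and the rest of the boundary the \emph{arc}. Then the arc is a white path, and each of its edges lies on a face incident to the black cluster $C(b)$ of $v$. We put $|b|=|C(b)|-1$.

The branch at a neck is a branch in this sense, because a black path from $A$ can enter it only through its base. Moreover, branches are exactly the admissible hulls for the degenerate seed that meet $\partial M$ only in the two edges at $\rho$. In particular, necks are defined within any branch.

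\begin{lem}\label{lem:swap}
The branches at two necks of a hull are either nested or have no face in common. Replacing the branch at a neck $v$ by any other branch gives an admissible hull. Its necks are $v$, the former necks outside the branch, and the necks of the new branch. The necks outside the branch keep their entrances.
\end{lem}

\begin{proof}
Entrances at different necks can meet only on the boundary of the disc $H$. So they do not cross, and the sides away from the root face are nested or have no common face.

The replacement does not alter black connections outside the branch, since these can enter and leave the branch only at $v$. It also leaves unchanged which vertices of the root sector of $v$ are exposed. This gives admissibility, and shows that vertices outside the branch keep their spokes and root sectors. The two spokes bounding the root sector of $v$ are unchanged as well. Finally, a vertex in the interior of the branch has all its spokes in the branch, and its root sector is the one containing $v$. It is therefore a neck of the hull exactly when it is a neck of the branch.
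\end{proof}

Cut $H$ along the entrances at all its necks. We call the pieces \emph{blocks}, and the one containing the root face is the \emph{root block}. Every other block has a base and an entrance, inherited from the branch that it begins. The remaining necks on the boundary of a block are its \emph{exits}. The blocks form a plane tree. The root block has generation $0$, and the exits of a block of generation $k-1$ are the necks of generation $k$.

For $k\ge1$, the \emph{core} $K_k$ is the union of the blocks of generation less than $k$. Let $Z_k$ be the number of necks of generation $k$, and let $N_k$ be the number of these that lie in $C_x$. Both are determined by $K_k$. By Lemma \ref{lem:swap}, the hulls with a given core correspond bijectively to the $Z_k$-tuples of branches.

\subsection{Blocks are small}

\begin{prop}\label{prop:small}
The set $\CC$ is almost surely finite. The root block has more than $t$ faces with probability at most $C\exp(-ct^{1/8})$.
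\end{prop}

\begin{proof}
It is enough to show that, for large $L$, with probability at least $1-Ce^{-cL}$ the set $\CC$ is finite and the root block has at most $F(A)+L^8$ faces.

\medskip\noindent\textbf{Step 1: an exploration.}
Consider first the half-plane. Take the $L$ pairs of boundary vertices at distances $3L,6L,\dots,3L^2$ to the left and to the right of $A$. Apply Lemma \ref{lem:rays} to those pairs in which both vertices are white. With probability at least $1-Ce^{-cL}$, some such pair has white rays, and $\CC$ cannot cross them. On this event, $H$ is unchanged if we recolour white all boundary vertices further than $3L^2$ from $A$. We make this recolouring, whether or not the event holds.

The black vertices on the frontier of $A$ now lie in a segment with at most $L^3$ vertices. Starting from $A$ (from the empty patch if the seed is degenerate), we repeatedly peel the edge just to the right of the rightmost black frontier vertex.

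In the plane, the frontier consists at all times of a black interval and a possibly empty white interval. We follow the interface when the white interval is not empty, and peel an arbitrary edge otherwise. Until the black interval disappears, the white interval has at least $S^+$ vertices.

In both cases we stop when the frontier is entirely white. If $E$ is the patch explored at that time, then $H\subset E$. The length of the segment spanned by the black frontier vertices is at most $L^3+S^-$ until we stop. So we stop no later than the time at which $S^-\le-L^3$. We extend the sequence of steps beyond the stopping time. We may treat it as i.i.d., since in the plane this changes upper bounds on probabilities by a factor of at most $1/h(3)$.

Call a step a \emph{left step} if it changes $S^-$. Let $Y_i$ be the value of $S^-$ after the $i$th left step, with $Y_0=0$. By \eqref{eq:drift}, $Y$ is a centred random walk. It has exponential tails and its upward steps have size $1$. \emph{Round} $i$ is the possibly empty sequence of steps strictly between the $i$th and $(i+1)$th left steps. The rounds are i.i.d.\ and independent of $Y$, and $S^+$ has positive drift.

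Round $i$ is \emph{fresh} if it consists of a single step, this step finds a new white vertex, and $S^+$ never afterwards falls below the value that it then reaches. A pair $i<j$ is \emph{matched} if
\[Y_{i-1}+1=Y_i=Y_j=\min_{i\le t\le j}Y_t.\]

\medskip\noindent\textbf{Step 2: estimates for the walks.}
Let $\tau=\inf\{i:Y_i\le-L^3\}$ and $T=\lfloor e^{aL}\rfloor$, where $a>0$ is small. We claim that the following hold with probability at least $1-Ce^{-cL}$.
\begin{enumerate}[(a)]
\item We have $\tau\le T$. For each $t<T$, round $t$ and the next left step together reveal at most $L$ faces. In particular, the jumps involved have size at most $L$.
\item We have $S^+>L$ from the start of round $L^2$ onwards.
\item At most $L^7$ indices $t<\tau$ satisfy $Y_t\le3L^3$.
\item For every $t<\tau$ with $Y_t>3L^3$, there are matched pairs $(i,j)$ and $(i',j')$ at different levels, with $L^2\le i'<i<t<j<j'$, such that all four rounds are fresh.
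\end{enumerate}

The time $\tau$ is at most a sum of $L^3$ strict descending ladder times, each with tail $O(t^{-1/2})$. Hence $\Pb(\tau>T)\le CL^{9/2}T^{-1/2}$. The rest of (a) is a union bound, and (b) is a Chernoff bound. For (c), the central limit theorem shows that, from any point of $(-L^3,3L^3]$, the walk reaches $(-\infty,-L^3]$ within $L^6$ steps with probability at least $c$. More than $L^7$ visits would require $L$ successive failures.

For (d), condition on a path $Y$ with $\tau\le T$ and with jumps of size at most $L$ up to time $\tau$. Fix $t$ as in (d). For $1\le r\le L$, let $j_r$ be the first index after $t$ at which $Y\le2rL^2$, so that $Y_{j_r}>2rL^2-L$. Let $i_r$ be the last index before $t$ at which $Y$ steps up to the level $Y_{j_r}$. The pairs $(i_r,j_r)$ are matched and nested. The $2L$ indices are at least $L^2$, and their mutual distances are at least $L$.

Call round $i$ \emph{almost fresh} if it satisfies the definition of freshness up to the end of round $i+L-1$. For our $2L$ indices these events are independent, and their probabilities are bounded below. A round is almost fresh without being fresh with probability at most $Ce^{-cL}$. So, with probability at least $1-Ce^{-cL}$, at least two of the $L$ pairs have both their rounds fresh. These constants do not depend on $a$. A union bound over $t<T$ now proves the claim.

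\medskip\noindent\textbf{Step 3: fresh pairs give necks.}
Assume (a)--(d). Let $t$ be as in (d), and suppose that the exploration has not stopped before round $t$. Let $v$ be the black vertex found by the $i$th left step, and let $w'$ be the white vertex found in round $i$.

Since $(i,j)$ is matched, $v$ stays on the frontier until round $j$, and the exploration follows the interface in the meantime. In the plane we use (b) here, which ensures that right jumps remove only white vertices. In round $j$ the peeled edge again has left endpoint $v$. Let $w$ be the white vertex found in that round.

By freshness, no later right jump removes $w$ or $w'$. In the half-plane no left jump can remove them either. In the plane, the final left jump removes at most $L$ vertices from the far end of the white interval, and by (b) it does not reach $w'$. Thus the white frontier path from $w$ to $w'$ is part of the frontier of $E$. Together with $vw$ and $vw'$ it bounds a disc $D$, made of the faces revealed after round $i$ and up to the end of round $j$. This disc has no vertex in $A\cup\partial M$. The pair $(i',j')$ gives in the same way a disc $D'$, which contains every face incident to $v$.

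We check that no face of $D$ is in the root block. If $v\notin\CC$, then no vertex of $D$ is in $\CC$. Since $D$ is adjacent to $M\setminus E$, it then has no face in $H$.

If $v\in\CC$, then $vw$ and $vw'$ are spokes. Suppose that the two spokes bounding the root sector had the same endpoints. They would form a cycle in $D'$, which therefore does not surround the root face. All the other spokes would lie inside this cycle, and so all the spokes would end at the same vertex. This contradicts $w\ne w'$. Hence $v$ is a neck. Its root sector cannot enter $D$, so the faces of $H\cap D$ belong to the branch at $v$.

The disc $D$ contains everything revealed in round $t$ and in the next left step. By (a) and (c), the root block thus has at most $F(A)+L\cdot L^7$ faces.
\end{proof}

\begin{rmk}\label{rmk:pc}
This identifies the threshold in the plane. At $p_c$, the cluster of the root is finite. For $p\in(p_c,\frac12]$, both means in \eqref{eq:drift} are positive. With positive probability, the interface from the root face then has $S^\pm\ge0$ for ever and $S^-\to\infty$, in which case the cluster is infinite. By ergodicity the threshold is almost surely constant, so it equals $p_c$.
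\end{rmk}

\subsection{The tree of blocks}

Suppose that a branch or non-root block $b$ has $F$ faces, and $V$ vertices off its entrance, of which $V_\bullet$ are black. Define
\[\wt(b)=\alpha^V\beta^{F-V}p_c^{V_\bullet}(1-p_c)^{V-V_\bullet}.\]
By \eqref{eq:patch} and \eqref{eq:admissible}, if $\hh$ has core $K$ and branches $b_1,\dots,b_z$ attached to $K$, then
\begin{equation}\label{eq:factor}
\Pb(H=\hh)=c(K)\,h(\hh)\prod_{i=1}^z\wt(b_i),
\end{equation}
where $c(K)$ depends only on $K$.

For the degenerate seed with $p_\partial=0$, the weight of a branch $b$ is the probability that $H=b$. So the total weight $\Lambda$ of all branches lies in $(0,1]$, and $\Pbr=\wt/\Lambda$ is a probability measure on branches. It depends only on $\alpha$.

For a non-root block $B$, let $\xi$ be its number of exits. Consider the black cluster of its base within $B$, which contains all the exits. Let $\eta$ be the number of vertices of this cluster other than the base, and let $\eta'$ be its number of edges. Three blocks will be useful.
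\begin{itemize}
\item A single triangle has $(\xi,\eta)=(0,0)$.
\item Doubling an entrance edge of this triangle, and placing a black vertex of degree two between the two copies, gives $(\xi,\eta)=(0,1)$.
\item Take a fan of four triangles around the base, whose other vertices are white, white, black, white, white in this order. It has $(\xi,\eta)=(1,1)$, and the entrance at its exit shares no vertex with its own entrance.
\end{itemize}

\begin{cor}\label{cor:GW}
Under $\Pbr$, the blocks form a Galton--Watson tree with i.i.d.\ blocks as marks. The number of faces of a block has all moments, $\Ebr\xi=1$, and $\sigma^2:=\mathrm{Var}(\xi)\in(0,\infty)$.
\end{cor}

\begin{proof}
The weight of a branch is the product of the weights of its blocks. Hence $\Lambda=\sum_B\wt(B)\Lambda^{\xi(B)}$, and $\Pbr$ is the law of the Galton--Watson tree whose block distribution is $\wt(B)\Lambda^{\xi(B)-1}$.

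Take the degenerate seed with $p_\partial=0$. The first block under $\Pbr$ is then the root block, conditioned on an event of probability $\Lambda$. So it has all moments by Proposition \ref{prop:small}.

The tree is finite and $\Pbr(\xi=0)>0$, so $\Ebr\xi\le1$. If $\Ebr\xi<1$, a branch would have a finite expected number of faces. By \eqref{eq:factor} and Proposition \ref{prop:small}, so would $H$. But for this seed every step of the exploration in Step 1 reveals a face incident to $C_\rho$, and the exploration continues until $Y$ becomes negative. That time has infinite mean. Hence $\Ebr\xi=1$, and $\sigma^2>0$ because $\xi$ can vanish.
\end{proof}

Since $\Ebr\xi=1$, we obtain a probability measure $\hat\Pbr$ on blocks with a marked exit by giving each pair the probability of its block. The size of the block has all moments under $\hat\Pbr$. We will use the usual many-to-one formula: the expected sum, over all lines of descent through $k$ blocks, of a function of these marked blocks is the expectation of that function for $k$ independent samples from $\hat\Pbr$.

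Finally, define a law on hulls by
\[\Pb_0(H=\hh)\propto\Pb(H=\hh)/h(\hh).\]
It coincides with $\Pb$ in the half-plane. In general, \eqref{eq:h} shows that the two laws have bounded densities with respect to each other. By \eqref{eq:factor}, under $\Pb_0$ and given $K_k$, the branches of generation $k$ are independent with law $\Pbr$. For a function $X$ of the hull, we set
\[Q_kX=\Eb_0[X\mid K_k].\]

\begin{lem}\label{lem:moments}
We have $Q_kN_{k+1}=N_k$ and $\Eb_0Z_k=\Eb_0Z_1$. For every $r\ge2$, under both $\Pb$ and $\Pb_0$,
\[\|Z_k\|_r\le C_rk^2,\qquad\|F(K_k)\|_r\le C_rk^3.\]
\end{lem}

\begin{proof}
The identities follow from $\Ebr\xi=1$. Under $\Pb_0$, the Marcinkiewicz--Zygmund inequality gives $\|Z_{k+1}-Z_k\|_r\le C\|Z_k\|_r^{1/2}$, and $\|Z_1\|_r<\infty$ by Proposition \ref{prop:small}. The first bound follows by induction. The second follows from Minkowski's inequality, which gives $\|F(K_{k+1})-F(K_k)\|_r\le C\|Z_k\|_r$.
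\end{proof}

\section{Scaling limit of a branch}\label{sec:branch}

Let $R$ denote effective resistance, each edge having unit conductance, and let $\tilde\nu$ denote the degree measure. Let $\chi$ and $\chi'$ be the $\hat\Pbr$-expectations of the distance and the resistance, within the black cluster, between the base and the marked exit. Put
\[\mu=\Ebr\eta,\qquad\gamma=\frac{2\chi}{\sigma\sqrt\mu},\qquad\gamma'=\frac{2\chi'}{\sigma\sqrt\mu},\qquad\kappa=\frac{2\Ebr\eta'}{\mu},\qquad c_*=\sqrt{\frac{\mu}{2\pi\sigma^2}}.\]
These constants lie in $(0,\infty)$ and depend only on $\alpha$. For a finite connected graph $G$ with root $o$, define
\begin{gather*}
\Delta_n(G)=\frac1{\sqrt n}\max_{u,v\in G}\Big|\frac{d(u,v)}\gamma-\frac{R(u,v)}{\gamma'}\Big|+d^P\Big(\frac\nu n,\frac{\tilde\nu}{\kappa n}\Big),\\
\Psi_n(G)=\Big(\big(G,\tfrac1{\gamma\sqrt n}d,\tfrac1n\nu,o\big),\ \Delta_n(G)\Big)\in\mathbb K_c\times[0,\infty).
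\end{gather*}
Here $d^P$ is the Prohorov distance for the metric $d/(\gamma\sqrt n)$. The second coordinate is needed only for Theorem \ref{thm:RW}.

\begin{prop}\label{prop:branch}
Let $b$ have law $\Pbr$, and root $C(b)$ at the base.
\begin{enumerate}[(i)]
\item We have $\Pbr(|b|=n)\sim c_*n^{-3/2}$.
\item If $n'\sim n$, then $\Psi_n(C(b))\to(\T,0)$ in distribution under $\Pbr(\,\cdot\mid|b|=n')$.
\item The probability that $|b|\le n^{1/4}$ and $C(b)$ has more than $n^{3/4}$ edges is negligible.
\end{enumerate}
\end{prop}

\begin{proof}
In depth-first order, the blocks of $b$ are the first $N$ terms of an i.i.d.\ sequence $(B_i)$, where $N$ is the first $m$ with $\sum_{i\le m}(\xi_i-1)=-1$. We have $|b|=\sum_{i\le N}\eta_i$.

Let $\mathcal E_n$ be the event that, for every $j\le2n/\mu$, the block $B_j$ has at most $n^{1/4}$ faces, and the sums of $\eta_i$, $\eta_i'$ and $\xi_i^2$ over $i\le j$ are within $n^{2/3}$ of their means. Its complement has negligible probability, by Corollary \ref{cor:GW} and \eqref{eq:conc}. For large $n$, on $\mathcal E_n\cap\{|b|\le n\}$ we have $N<2n/\mu$ and $|\mu N-|b||\le n^{2/3}$. If moreover $|b|\le n^{1/4}$, then $N$ and the number of edges of $C(b)$ are $O(n^{2/3})$. This proves (iii).

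By the cycle lemma,
\[\Pbr(N=m,\ |b|=n)=\frac1m\Pbr\Big(\sum_{i\le m}(\xi_i,\eta_i)=(m-1,n)\Big).\]
The three blocks listed before Corollary \ref{cor:GW} show that \eqref{eq:llt} applies. Therefore
\[\Pbr(|b|=n)=\sum_{m:\,|\mu m-n|\le n^{2/3}}\frac1{m^2}\,\varphi\Big(\frac{-1}{\sqrt m},\frac{n-\mu m}{\sqrt m}\Big)+O(n^{2/3-5/2}).\]
This is a Riemann sum with mesh asymptotic to $\mu^{3/2}n^{-1/2}$. Since $\int\varphi(0,y)\,dy=(2\pi\sigma^2)^{-1/2}$, we obtain (i).

For (ii) we may take $n'=n$, because scaling factors that tend to $1$ do not affect the limit. By (i), negligible probabilities remain negligible after conditioning on $|b|=n$. So we may assume $\mathcal E_n$, and hence $N\sim n/\mu$. Applying \eqref{eq:conc} also to $\mathbf 1_{\{\xi_i=l\}}$ for each $l$, we see that the degree sequence of the tree of blocks satisfies the hypotheses of \cite[Theorem 3]{BM} in probability.

Given the shape of the tree, the $\eta_i$ are independent, with laws that depend only on the outdegrees. Hence the probability of a given shape together with $|b|=n$ depends only on the degree sequence. Conditionally on its degree sequence and on $|b|=n$, the tree is thus uniform. It follows that its height process, with time divided by $N$ and space by $\sqrt{n/\mu}$, converges to $2\mathbf e/\sigma$. In particular, its height is at most $n^{3/5}$ with probability tending to $1$.

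Necks are cut vertices of $C(b)$, so both $d$ and $R$ are additive along lines of descent. Consider the blocks of generation $g\le n^{3/5}$ whose base is at a distance from the base of $b$ that differs from $\chi g$ by more than $n^{2/5}$. By the many-to-one formula and \eqref{eq:conc}, the expected total number of such blocks is negligible. The same holds with $R$ and $\chi'$ in place of $d$ and $\chi$.

Write $d^{\mathrm{tr}}$ for the distance in the tree of blocks. We split paths at the last common ancestor, and use that each block has $O(n^{1/4})$ vertices. With conditional probability tending to $1$, uniformly over vertices $u\in B_i$ and $v\in B_j$ of $C(b)$,
\[d(u,v)=\chi\,d^{\mathrm{tr}}(i,j)+O(n^{2/5}),\qquad R(u,v)=\chi'\,d^{\mathrm{tr}}(i,j)+O(n^{2/5}).\]
Up to an additive error of at most $2$, the distance $d^{\mathrm{tr}}$ is given by the height process in the same way that $d_\T$ is given by $\mathbf e$.

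By the Skorohod representation theorem, we may suppose that the height processes converge almost surely. Put the cluster vertices of $B_j$ in correspondence with the image in $\T$ of $[\frac{j-1}N,\frac jN]$. For each of the metrics $d/(\gamma\sqrt n)$ and $R/(\gamma'\sqrt n)$, the distortion of this correspondence tends to $0$ in probability.

It remains to compare the measures. Assign to each block its $\eta_i$ cluster vertices other than the base, and the $2\eta_i'$ endpoints of its cluster edges. On $\mathcal E_n$, the masses that $\nu/n$ and $\tilde\nu/(\kappa n)$ then give to the first $j$ blocks both equal $j/N+o(1)$, uniformly in $j\le N$. Since $\mathbf e$ is uniformly continuous, both measures are within Prohorov distance $o(1)$ of $\nu_\T$ in the embedding defined by the correspondence. This proves (ii).
\end{proof}

We now attach independent branches to a small core.

\begin{lem}\label{lem:core}
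Let $f$ be bounded and Lipschitz on $\mathbb K_c\times[0,\infty)$, and put $X_n=f(\Psi_n(C_x))\mathbf 1_{\{|C_x|=n\}}$. There is a deterministic sequence $\varepsilon_n\to0$ such that, for all large $n$ and all $k$, on the event $F(K_k)\le n^{1/50}$,
\[\big|n^{3/2}Q_kX_n-c_*\Eb[f(\T,0)]\,N_k\big|\le\varepsilon_nN_k.\]
\end{lem}

\begin{proof}
Fix such a core. Put $z=N_k$, and let $s$ be the number of vertices of $C_x$ in the core. Then $z,s\le3n^{1/50}$, and $|C_x|=s+\sum_{i\le z}|b_i|$, where the $b_i$ are independent with law $\Pbr$. If $z=0$, then $X_n=0$ for large $n$, so assume $z\ge1$.

Write $\Sigma_i=\sum_{j\ne i}|b_j|$. Proposition \ref{prop:branch}(i) and a union bound give
\[\Pbr(\Sigma_i\ge n^{1/4})\le Cz^{3/2}n^{-1/8}=o(1).\]
On $\{|C_x|=n\}$, some $|b_i|$ is at least $n/(2z)$. Conditioning on the other branches, we bound the probability that $|C_x|=n$ and every $\Sigma_i$ is at least $n^{1/4}$ by
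\[z\cdot Cz^{3/2}n^{-1/8}\cdot C(n/z)^{-3/2}=Cz\,n^{-3/2}\cdot z^3n^{-1/8}=o(zn^{-3/2}).\]

On the rest of $\{|C_x|=n\}$, exactly one index $i$ has $\Sigma_i<n^{1/4}$. Fix $i$ and condition on the other branches, with $\Sigma_i<n^{1/4}$. By Proposition \ref{prop:branch}(iii), we may suppose that their clusters have at most $zn^{3/4}=o(n)$ edges in total. We require $|b_i|=n-s-\Sigma_i$, which has probability $(c_*+o(1))n^{-3/2}$.

The cluster $C_x$ is then obtained from $C(b_i)$ by attaching, at the base, a connected graph that contains $x$ and has $O(n^{1/4})$ vertices and $o(n)$ edges. This changes $\Psi_n$ by $o(1)$. By Proposition \ref{prop:branch}(ii), the contribution of the index $i$ to $Q_kX_n$ is $(c_*\Eb f(\T,0)+o(1))n^{-3/2}$. All the errors are uniform over the cores considered, and summing over $i$ finishes the proof.
\end{proof}

\section{Two percolations on the same map}\label{sec:two}

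The next result carries annealed information over to the quenched setting. It needs no regularity of the function $X$.

\begin{prop}\label{prop:transfer}
For every $k\ge1$ and every bounded function $X$ of the hull,
\[\Eb\Big[\big(E_M[X-Q_kX]\big)^2\Big]\le C\|X\|_\infty^2\,e^{-c\sqrt k}.\]
\end{prop}

Given $M$, let $\omega^1$ and $\omega^2$ be independent colourings with law $P^x_M$. We use superscripts for the associated objects, and put $J=\Fill(H^1\cup H^2)$. Call the pair \emph{separated} if every branch of generation $k$ of either hull
\begin{itemize}
\item has no vertex in the other hull, and
\item has an arc made of exposed edges of $J$.
\end{itemize}
In that case, removing all these branches from $J$ leaves a patch $U$ that contains both cores. The \emph{skeleton} of the pair is $U$ together with its two coloured subsets $K^1_k$ and $K^2_k$.

\begin{lem}\label{lem:separated}
There is $c_1>0$ such that the following holds with $L=\lfloor c_1\sqrt k\rfloor$. If $\mathcal G$ is the event that the pair is separated and $U$ has at least $L$ exposed edges, then
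\[\Pb(\{Z^1_k>0\}\setminus\mathcal G)\le Ce^{-c\sqrt k}.\]
\end{lem}

\begin{proof}
We may assume that $k$ is large. Consider a line of descent $v_1,\dots,v_k$ of necks of $H^1$, with branches $b_1\supset\dots\supset b_k$ and entrances $w_jv_jw_j'$. Along the arc of $b_1$, the endpoints appear in the order
\[w_1\le\dots\le w_k<w_k'\le\dots\le w_1'.\]
Call an index $j<k$ \emph{advancing} if $w_{j+1}\ne w_j$ and $w_{j+1}'\ne w_j'$. Under $\hat\Pbr$ this has some probability $\delta>0$, as the fan of four triangles shows. By the many-to-one formula, the expected number of lines with fewer than $\delta k/2$ advancing indices is at most $Ce^{-ck}$. We work on the event that there is no such line in either hull.

Choose $c_1$ so that $3L(L+1)\le\delta k/2$. For each line we can then select $j_1<\dots<j_L$, as a function of $H^1$, such that each of the intervals $[1,j_1),[j_1,j_2),\dots,[j_L,k)$ contains at least $3L$ advancing indices. Call the line \emph{shielded} if, for some $j\in\{j_1,\dots,j_L\}$,
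\begin{itemize}
\item the vertices $w_j,v_j,w_j'$ are white in $\omega^2$, and
\item $w_j$ and $w_j'$ have disjoint $\omega^2$-white rays, relative to the patch $H^1$.
\end{itemize}

Condition on $H^1=\hh$. By \eqref{eq:admissible}, $M$ then has its law given $\hh\subset M$, and $\omega^2$ still has law $P^x_M$. The $3L$ vertices of the selected entrances are distinct and lie outside $A\cup\partial M$. So the number of selected entrances that are white in $\omega^2$ is binomial with parameters $L$ and $(1-p_c)^3$, independently of everything outside $\hh$. Lemma \ref{lem:rays} shows that a given line fails to be shielded with conditional probability at most $Ce^{-cL}$. There are $Z_k^1$ lines, and $\Eb Z_k^1\le C$. By symmetry, with probability at least $1-Ce^{-c\sqrt k}$ all the lines of both hulls are shielded.

It remains to see what shielding implies. The two rays and the entrance $w_jv_jw_j'$ form a doubly infinite simple path $\Gamma$. It is white in $\omega^2$, avoids $A\cup\partial M$, and meets $H^1$ only in that entrance. It divides the plane into two sides. One of these, the \emph{far} side, contains $b_j$. The other contains the rest of $H^1$, and in particular $A$ and $\partial M$.

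The set $\CC^2$ cannot reach $\Gamma$, so no face on the far side is incident to it. The faces on the far side form an infinite connected set, so none of them belongs to $H^2$. Since $b_k$ lies on the far side and has no vertex on $\Gamma$, it has no vertex in $H^2$.

The arc of $b_j$ cuts the far side into $b_j$ and an infinite connected set of faces. The latter avoids $H^1\cup H^2$, and hence avoids $J$. So the arc of $b_j$, which contains that of $b_k$, is exposed in $J$. Thus, if all the lines of both hulls are shielded, the pair is separated.

Finally, if $Z^1_k>0$, consider any one line. The vertices $w_j,\dots,w_k$ belong to $K^1_k\subset U$ and are exposed in $J$, so they are exposed in $U$. At least $3L$ of them are distinct, and therefore $\mathcal G$ holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Put $D^i=(X-Q_kX)(H^i)$, so that the quantity to be bounded is $\Eb[D^1D^2]$. We have $|D^i|\le2\|X\|_\infty$. Also $D^1=0$ if $Z^1_k=0$, since the hull then equals its core. By Lemma \ref{lem:separated}, it suffices to bound $\Eb[D^1D^2;\mathcal G]$.

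Fix a skeleton $\Sigma=(U,K^1,K^2)$ that occurs on $\mathcal G$. The entrances at the necks of generation $k$ of the two cores are edge-disjoint paths on the frontier of $U$. Glue to them an arbitrary family $\mathbf b$ of branches, one for each neck. This produces a patch $J_{\mathbf b}$, containing two coloured discs $\hh^1$ and $\hh^2$.

By Lemma \ref{lem:swap}, these discs are admissible hulls with cores $K^1$ and $K^2$. Every exposed edge of $J_{\mathbf b}$ lies on a face of $\hh^1\cup\hh^2$. Indeed, it either lies on one of the new branches, or it was an exposed edge of $J$ in the configuration from which $\Sigma$ arose. Hence $J_{\mathbf b}=\Fill(\hh^1\cup\hh^2)$ whenever $J_{\mathbf b}\subset M$. The new branches associated with one core have no vertex in the other hull, by construction.

By \eqref{eq:admissible}, the following two events are therefore equal:
\begin{itemize}
\item the pair is separated, with skeleton $\Sigma$ and branches $\mathbf b$;
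\item $J_{\mathbf b}\subset M$, and $\omega^i$ agrees with the colouring of $\hh^i$ for $i=1,2$.
\end{itemize}
In the second event, each vertex of a branch in $\mathbf b$ has a prescribed colour in only one of the two colourings. By \eqref{eq:patch}, its probability is
\[c(\Sigma)\,h(J_{\mathbf b})\prod_{b\in\mathbf b}\Pbr(b),\]
where $c(\Sigma)$ does not depend on $\mathbf b$.

Under the product measure on $\mathbf b$, the variables $D^1$ and $D^2$ are independent, and they are centred by the definition of $Q_k$. So we may replace $h$ by $h-1$:
\[\Eb[D^1D^2;\mathcal G]=\sum_\Sigma c(\Sigma)\sum_{\mathbf b}\big(h(J_{\mathbf b})-1\big)\,D^1D^2\prod_{b\in\mathbf b}\Pbr(b).\]
In the half-plane this is exactly zero. In the plane, each branch replaces two exposed edges of $U$ by at least one, so $J_{\mathbf b}$ has at least $L/2$ exposed edges. By \eqref{eq:h}, $1-h(J_{\mathbf b})\le Ce^{-cL}h(J_{\mathbf b})$. The sum is thus at most $C\|X\|_\infty^2e^{-cL}\,\Pb(\mathcal G)$ in absolute value.
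\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first construct the constant $W(x)$ for the fixed seed.

\begin{lem}\label{lem:W}
The sequence $c_*E_M[N_k]$ converges almost surely and in $L^1$ to a finite limit $W$. If $\Pb(N_1>0)>0$, then $\Eb W>0$.
\end{lem}

\begin{proof}
Put $X=N_{k+1}\wedge k^3$. Since $Q_kN_{k+1}=N_k$,
\[N_{k+1}-N_k=(X-Q_kX)+(N_{k+1}-X)-Q_k(N_{k+1}-X).\]
Apply Proposition \ref{prop:transfer} to the first term. For the other two, use $\Pb\le C\Pb_0$ and Lemma \ref{lem:moments} with $r=5$. This gives
\[\Eb\big|E_M[N_{k+1}]-E_M[N_k]\big|\le Ck^3e^{-c\sqrt k}+Ck^{-12}\,\Eb_0Z_{k+1}^5\le Ck^{-2},\]
which is summable. Moreover, $\Eb N_k\ge c\,\Eb_0N_k=c\,\Eb_0N_1$ for every $k$.
\end{proof}

\begin{prop}\label{prop:quenched}
For every bounded Lipschitz function $f$ on $\mathbb K_c\times[0,\infty)$, almost surely and in $L^1$,
\[n^{3/2}E_M\big[f(\Psi_n(C_x));\,|C_x|=n\big]\longrightarrow W\,\Eb f(\T,0).\]
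\end{prop}

\begin{proof}
Let $X_n$ be as in Lemma \ref{lem:core}, and take $k=\lceil(\log n)^3\rceil$. By Proposition \ref{prop:transfer}, the $L^1$ norm of $n^{3/2}E_M[X_n-Q_kX_n]$ is negligible. By Lemma \ref{lem:core},
\[\big|n^{3/2}E_M[Q_kX_n]-c_*\Eb[f(\T,0)]\,E_M[N_k]\big|\le\varepsilon_nE_M[N_k]+C\,E_M\big[n^{3/2}+N_k;\,F(K_k)>n^{1/50}\big].\]
By Lemma \ref{lem:moments}, the last term also has negligible expectation. Random variables with summable $L^1$ norms tend to $0$ almost surely, so Lemma \ref{lem:W} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:quenched} to a countable convergence-determining family of bounded Lipschitz functions that includes $f\equiv1$. Almost surely, the limit
\[W(x)=\lim_{n\to\infty}n^{3/2}P^x_M(|C_x|=n)\]
exists and is finite, and if it is positive then
\begin{equation}\label{eq:Psi}
\Psi_n(C_x)\xrightarrow{(d)}(\T,0)\qquad\text{under }P^x_M(\,\cdot\mid|C_x|=n).
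\end{equation}
This property does not depend on where $M$ is rooted. In the half-plane there are countably many seeds, and every vertex of $M$ is the marked vertex of a seed contained in $M$. So the property holds almost surely at all vertices. In the plane it holds at the root, hence by stationarity at every position of simple random walk, and hence at all vertices.

Summing over sizes gives
\begin{equation}\label{eq:tail}
\sqrt n\,P^x_M(|C_x|\ge n)\to2W(x).
\end{equation}
If $W(x)>0$, it follows that $|C_x|/n$ conditioned on $|C_x|\ge n$ converges in distribution to $\zeta$. Combined with \eqref{eq:Psi}, this shows that $\Psi_n(C_x)$, conditioned on $|C_x|\ge n$, converges to the pair formed by the CRT of mass at least $1$ and $0$.

It remains to prove that $W(x)>0$ when $x$ is not trapped. Take first $p_\partial=0$. Use the seed consisting of a single root face with an inner marked vertex; in the half-plane, this is the vertex opposite the root edge. Let the marked vertex have degree three and white neighbours. Then insert a black vertex into one of the two incident faces other than the root face, and join it to the three corners. The result is an admissible hull with $N_1=1$. By Lemma \ref{lem:W}, with positive probability some inner vertex $y$ has $W(y)>0$. This event is invariant under re-rooting, so by ergodicity it has probability one. By \eqref{eq:tail} and monotonicity, the same $y$ has $W(y)>0$ for every $p_\partial$.

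Suppose that a path joins $x$ to $y$, and that each of its vertices has a positive $P^x_M$-probability of being black. Conditioning the path to be black gives
\[P^x_M(|C_x|\ge n)\ge c(M,x,y)\,P^y_M(|C_y|\ge n),\]
and so $W(x)>0$ by \eqref{eq:tail}. Such a path always exists in the plane, and in the half-plane if $p_\partial>0$.

Finally, consider the half-plane with $p_\partial=0$. Every edge that joins two boundary vertices, and is not itself on $\partial M$, cuts off a finite part of $M$. These edges therefore divide $M$ into regions, at most one of which is infinite. The inner vertices of a region induce a connected graph, because adjacent faces of the region share an inner vertex. So the inner vertices of $M$ have at most one infinite component. It contains $y$, since $C_y$ is unbounded. If $x$ is not trapped, then it belongs to this component or has a neighbour in it, and the required path exists.
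\end{proof}

\begin{rmk}\label{rmk:annealed}
For $x=\rho$ we can use the planar seed or the degenerate one, and neither conditions the map. Taking expectations in Proposition \ref{prop:quenched} shows that the annealed probability of $|C_\rho|=n$ is asymptotic to $\Eb[W(\rho)]n^{-3/2}$, and gives both annealed scaling limits. In particular we recover \cite[Theorem 1.1]{AC}, so the two constants $\gamma$ agree.
\end{rmk}

\section{Random walk scaling limit}\label{sec:RW}

We use the compact case of \cite[Theorem 1.2]{Cro} and its proof, as in \cite[Section 6]{AC}. Suppose that a sequence of compact resistance metric spaces, equipped with finite measures of full support, converges in the pointed GHP topology to another such space. Then all the spaces can be embedded isometrically in a common one in which the sets, measures and roots converge, and in which the laws of the associated processes, started from the roots, converge weakly. Brownian motion on $\T$ is the process associated with $(\T,d_\T,\nu_\T)$, and it has continuous paths.

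\begin{proof}[Proof of Theorem \ref{thm:RW}]
Fix $M$ and $x$ for which \eqref{eq:Psi} holds. The proof for the conditioning $|C_x|\ge n$ is identical. By the Skorohod representation theorem, we may realise the conditioned clusters $C^{(n)}$ so that $\Psi_n(C^{(n)})\to(\T,0)$ almost surely. Since $\Delta_n\to0$,
\[\Big(C^{(n)},\frac{R}{\gamma'\sqrt n},\frac{\tilde\nu}{\kappa n},x\Big)\longrightarrow(\T,d_\T,\nu_\T,\rho_\T)\]
almost surely in $\mathbb K_c$.

The process associated with the space on the left is the rate one continuous-time simple random walk on $C^{(n)}$, run at speed $\theta n^{3/2}$, where $\theta=\gamma'\kappa$. By the result quoted above, it converges to Brownian motion on $\T$, jointly with the spaces.

Using $\Delta_n\to0$ again, we may replace $R/(\gamma'\sqrt n)$ by $d/(\gamma\sqrt n)$ and $\tilde\nu/(\kappa n)$ by $\nu/n$. Indeed, the two metric spaces embed in a common one in which the two copies of each vertex are within distance $o(1)$.

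Finally, the continuous-time walk is the discrete-time walk subordinated to an independent Poisson process. After rescaling, this time change converges locally uniformly to the identity. Since the limiting process is continuous, $(X_{\lfloor\theta n^{3/2}t\rfloor})_{t\ge0}$ has the same limit.
\end{proof}

\appendix
\section{List of notation}

\begin{center}
\begin{tabular}{l|l|l}
\textbf{Notation}&\textbf{Meaning}&\textbf{Section}\\\hline
$P^x_M$, $C_x$&quenched percolation law; cluster of $x$&1\\
$F(P)$, $V(P)$, $h(P)$&faces, inner vertices and perimeter factor of a patch&2.1\\
$S^-$, $S^+$&walks recording the peeling steps&2.2\\
$(A,x)$, $\CC$, $H$&seed; clusters meeting $A$; their hull&3.2\\
$K_k$, $Z_k$, $N_k$&core; numbers of necks of generation $k$ in $H$ and in $C_x$&3.2\\
$\Pbr$, $\hat\Pbr$&law of a branch; law of a block with a marked exit&3.4\\
$\xi$, $\eta$, $\eta'$&exits, cluster vertices and cluster edges of a block&3.4\\
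$\Pb_0$, $Q_k$&law with independent branches; average given $K_k$&3.4\\
$\Psi_n$, $\Delta_n$&rescaled cluster; discrepancy of its metrics and measures&4
\end{tabular}
\end{center}

\end{document}
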